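\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ord}{ord}

\title{Verdier specialization via infinitesimal neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a closed subscheme $X$ of a variety $V$, with nonsingular complement,
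Aluffi attaches a constructible function $\psi_{X,V}$ by means of a
resolution. He proves that this function is independent of the resolution,
using the weak factorization theorem, and that its
Chern-Schwartz-MacPherson class is the specialization of the class of
$V\sm X$. We give a short proof of this result which needs neither weak
factorization nor any theory of nearby cycles. The Chern class identity is
proved for one resolution at a time. Applied to a large infinitesimal
neighborhood of a point of $X$, it computes the value of $\psi_{X,V}$ at that
point with no reference to a resolution. The same argument specializes
arbitrary constructible functions to arbitrary closed subschemes, compatibly
with proper push-forward.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}\label{statements}
When a variety degenerates in a one-parameter family, its Chern class
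specializes to the Chern-Schwartz-MacPherson class $\csm(\psi)$ of a
constructible function $\psi$ on the special fiber, whose values are Euler
characteristics of Milnor fibers. This is a theorem of Verdier \cite{Ver}.
In \cite{Alu}, Aluffi proves an algebraic version, valid over any
algebraically closed field of characteristic~$0$, in which the special fiber
is replaced by an arbitrary closed subscheme. The aim of this note is to
simplify the proof of Aluffi's theorem.

Let $V$ be a variety, and let $X\subsetneq V$ be a closed subscheme whose
complement is nonsingular. By a {\em resolution\/} we mean a proper birational
morphism $w:W\to V$ from a nonsingular variety, which is an isomorphism over
$V\sm X$, and such that $w^{-1}(X)$ is a simple normal crossing divisor
$\sum m_\ell D_\ell$. Write $D_\ell^\circ$ for the set of points of $D_\ell$
lying on no other component, and put
\begin{equation}\label{psidef}
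\psi_{X,V}:=w_*\Big(\sum_\ell m_\ell\,\one_{D_\ell^\circ}\Big)\quad.
\end{equation}
This is a constructible function on $X$, which a priori depends on $w$.

On the side of Chern classes, specialization makes sense for every closed
subscheme $X$ of a scheme $V$ and every constructible function $\varphi$ on
$V$ vanishing on $X$. Let $b:\Til V\to V$ be the blow-up along $X$, with
exceptional divisor $e:E\to X$, and put
\begin{equation}\label{sigmadef}
\sigma_X(\varphi):=e_*\big(E\cdot\csm(\varphi\circ b)\big)\in A_*X\quad.
\end{equation}
The following statement combines Lemma~2.2, Theorem~3.3 and Theorem~I
of~\cite{Alu}.

\begin{thmI}[Aluffi]
The function $\psi_{X,V}$ is the same for all resolutions, and
\[
\csm(\psi_{X,V})=\sigma_X(\one_{V\sm X})
\]
in $A_*X$. In particular, $\csm(\psi_{X,V})=i^*\csm(\one_{V\sm X})$ if
$i:X\hookrightarrow V$ is the inclusion of an effective Cartier divisor.
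\end{thmI}

The difficult part is the first assertion, which is obtained in \cite{Alu} by
connecting any two resolutions through the weak factorization theorem
\cite{AKMW}. We will not compare resolutions. Instead, we give a formula for
$\psi_{X,V}$ in which no resolution appears.

\begin{thmII}
Let $p\in X$, and let $X_N\subset V$ be the subscheme with ideal
$\cI_X+\fm_p^N$. For any resolution, and for all sufficiently large $N$,
\[
\psi_{X,V}(p)=\int\sigma_{X_N}(\one_{V\sm X})\quad.
\]
\end{thmII}

The reason is simple. We may arrange that $w^{-1}(p)$ is a divisor
$\sum n_\ell D_\ell$. Replacing $X$ by $X_N$ then replaces $m_\ell$ by
$\min(m_\ell,Nn_\ell)$. For large $N$, this keeps the terms of \eqref{psidef}
lying over $p$ and deletes all others. The Chern class identity for $X_N$
therefore concerns a function supported at one point, and such a function is
determined by its Chern class.

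\subsection{}
There are several other ways to see that \eqref{psidef} is intrinsic. Over
$\Cbb$ one can use Milnor fibrations or sheaves of nearby cycles, following
A'Campo \cite{AC} and Verdier; see \cite{Sch} for a survey, and \cite{VPV} for
ideals that are not principal. For the zero scheme of a function, Kennedy
\cite{Ken2} gives an algebraic treatment based on Sabbah's specialization of
Lagrangian cycles \cite{Sab}, and Denef and Loeser \cite{DL} express A'Campo's
numbers in terms of arc spaces, by the change of variables formula of motivic
integration. Like weak factorization, each of these routes brings in a theory
that plays no part in the statement of Theorem~I. The proof given here uses
only the tools on which that statement already rests: Hironaka's theorem, the
functoriality of $\csm$, and intersection with a Cartier divisor.

Aluffi asks (\cite[\S1.1]{Alu}) for a proof, in his algebraic setting, that
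specialization to an arbitrary $X$ commutes with all proper maps. This follows
from our argument with no further work, see \S\ref{general}. For the zero
scheme of a function, motivic results of this kind are due to Bittner
\cite{Bit} and to Guibert, Loeser and Merle \cite{GLM}.

\subsection{}
Two elementary computations are adapted from \cite{Alu}, and are proved in
full below. Lemma~\ref{blowup} is the calculation for a single blow-up in
\cite[Lemmas~2.2 and~2.3]{Alu}, with divisors replaced by intersections of
divisors. The arguments of \S\ref{chern} follow the proof of
\cite[Theorem~3.3]{Alu}. The new step is the passage to $X_N$ in
Proposition~\ref{local}, which takes the place of weak factorization. We have
not seen Theorem~II in the literature. It is similar in spirit to the formula
of Gonz\'alez-Sprinberg and Verdier for the local Euler obstruction \cite{GS},
and the use of high powers of $\fm_p$ recalls the perturbations $f+l^N$ of
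Iomdin and L\^e \cite{Le}.

Besides Theorem~I, \cite{Alu} discusses a motivic analogue of $\psi_{X,V}$ and
a decomposition of $\psi_{X,V}$ by multiplicities. Our argument does not
address these complements.


\section{The definition}\label{definition}

\subsection{Conventions}
We work with separated schemes of finite type over an algebraically closed
field of characteristic~$0$. Varieties are integral, points are closed, and
inverse images and intersections of subschemes are scheme-theoretic. Effective
divisors may be empty.

A proper morphism $f$ acts functorially on constructible functions, by
$f_*(\one_S)(p)=\chi(S\cap f^{-1}(p))$ for $S$ locally closed. The Euler
characteristic $\chi$ is additive and multiplicative, and $\chi(\Abb^1)=1$.
The homomorphism $\csm$ from constructible functions to the Chow group commutes
with proper push-forward, and $\csm(\one_W)=c(TW)\cap[W]$ for $W$ nonsingular
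(\cite{Mac}, \cite[Example~19.1.7]{Ful}, \cite{Ken1}). We use no other
property of $\csm$. A function supported on a closed subscheme will also be
viewed as a function on that subscheme.

\subsection{Monomial subschemes}
A {\em normal crossing pair\/} $(W,D)$ is a nonsingular variety $W$ together
with a reduced simple normal crossing divisor $D$. As above, $D_\ell$ are the
components of $D$, and $D_\ell^\circ=D_\ell\sm\bigcup_{k\ne\ell}D_k$.

\begin{defin}
A subscheme $Y\subset W$ is {\em monomial\/} if it is the intersection of a
nonempty finite collection of effective divisors supported in $D$. We let
\[
\theta_Y:=\sum_\ell \ord_{D_\ell}(Y)\,\one_{D_\ell^\circ}\quad,
\]
where $\ord_{D_\ell}(Y)$ is the order of vanishing of the ideal of $Y$ along
$D_\ell$, that is, the least multiplicity of $D_\ell$ in these divisors.
\end{defin}

Near a point of $D_\ell^\circ$, the subscheme $Y$ coincides with the divisor
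$\ord_{D_\ell}(Y)D_\ell$. In particular, $\theta_Y$ is supported on $Y$. The
function \eqref{psidef} is $w_*\theta_{w^{-1}(X)}$, with $D$ the support of
$w^{-1}(X)$.

\subsection{Admissible blow-ups}
Let $Z\subset D$ be a nonsingular closed subvariety, of codimension $c\ge2$ in
$W$. We call the blow-up $\pi:W'\to W$ along $Z$ {\em admissible\/} if every
point of $Z$ has local parameters $x_1,\dots,x_n$ for which
$Z=\{x_1=\dots=x_c=0\}$, and each component of $D$ through the point is of the
form $\{x_j=0\}$. Then $W'$ and $D'=\pi^{-1}(D)_{\mathrm{red}}$ form a normal
crossing pair, $\pi$ maps $W'\sm D'$ isomorphically to $W\sm D$, and inverse
images of monomial subschemes are monomial.

We use Hironaka's principalization theorem \cite{Hir} in the following
standard form.
\begin{itemize}
\item[(H)] {\em If $(W,D)$ is a normal crossing pair and $Y\subset W$ is a
closed subscheme supported in $D$, then the inverse image of $Y$ becomes a
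divisor after finitely many admissible blow-ups.}
\end{itemize}
In the language of \cite[\S2.1]{Wlo}, this is the resolution of the marked
ideal $(W,\cI_Y,D,1)$. (Blow up the components of each center one at a time,
and omit those of codimension~$1$.)

\begin{lemma}\label{blowup}
If $\pi$ is an admissible blow-up and $Y$ is monomial, then
$\pi_*\theta_{\pi^{-1}(Y)}=\theta_Y$.
\end{lemma}

\begin{proof}
The two sides agree off the center $Z$. Let $G$ be the exceptional divisor,
let $z\in Z$, and let $P=\pi^{-1}(z)\cong\Pbb^{c-1}$. Since $P\subset G$, the
value of the left-hand side at $z$ is
\[
\ord_G(\pi^{-1}(Y))\cdot\chi(P\cap G^\circ)\quad.
\]
The proper transform of $\{x_j=0\}$ cuts $P$ in the $j$-th coordinate
hyperplane if $j\le c$, and contains $P$ if $j>c$. So if $s$ components of $D$
pass through $z$, then
$P\cap G^\circ\cong(\Abb^1\sm\{0\})^{s-1}\times\Abb^{c-s}$ when they all
contain $Z$, and $P\cap G^\circ$ is empty otherwise.

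For $s\ge2$ the value is therefore $0=\theta_Y(z)$. For $s=1$, the component
$D_\ell$ through $z$ contains $Z$, because $Z\subset D$; hence
$\chi(P\cap G^\circ)=1$. Near $z$ we have $Y=mD_\ell$ with $m=\theta_Y(z)$, so
$\ord_G(\pi^{-1}(Y))=m$, as required.
\end{proof}


\section{Compatibility with Chern classes}\label{chern}

\subsection{Normal crossings}
We begin with an identity on $W$ itself.

\begin{lemma}\label{nc}
Let $(W,D)$ be a normal crossing pair, and let $Y=\sum m_\ell D_\ell$, with
all $m_\ell\ge0$. Then $\csm(\theta_Y)=Y\cdot\csm(\one_{W\sm D})$ in $A_*Y$.
\end{lemma}

\begin{proof}
We have $\one_{W\sm D}=\sum_I(-1)^{|I|}\one_{D_I}$, where
$D_I=\bigcap_{k\in I}D_k$ is nonsingular and $D_\emptyset=W$. By adjunction,
\[
\csm(\one_{W\sm D})
=\sum_I(-1)^{|I|}\,c(TW)\prod_{k\in I}\frac{D_k}{1+D_k}\cap[W]
=\frac{c(TW)}{\prod_k(1+D_k)}\cap[W]\quad.
\]
The same computation applies to $D_\ell$ and its nonsingular (possibly
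disconnected) divisors $D_k\cap D_\ell$, $k\ne\ell$. It gives
\[
\csm(\one_{D_\ell^\circ})
=\frac{c(TD_\ell)}{\prod_{k\ne\ell}(1+D_k)}\cap[D_\ell]
=D_\ell\cdot\csm(\one_{W\sm D})
\]
in $A_*D_\ell$, since $c(TD_\ell)=c(TW)/(1+D_\ell)$. Multiply by $m_\ell$ and
add.
\end{proof}

\subsection{Push-forward}\label{setting}
Both propositions that follow concern this situation:
\begin{itemize}
\item $(W,D)$ is a normal crossing pair, and $w:W\to V$ is a proper morphism
to a scheme $V$;
\item $X\subset V$ is a closed subscheme such that $Y=w^{-1}(X)$ is monomial;
\item $\varphi=w_*\one_{W\sm D}$ and $\psi=w_*\theta_Y$.
\end{itemize}
Thus $\varphi$ vanishes on $X$, while $\psi$ is supported on $X$. The support
of $Y$ may be smaller than $D$. By Lemma~\ref{blowup}, {\em composing $w$ with
an admissible blow-up changes neither $\varphi$ nor $\psi$.}

\begin{prop}\label{global}
In this situation, $\csm(\psi)=\sigma_X(\varphi)$ in $A_*X$.
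\end{prop}

\begin{proof}
By (H), we may assume that $Y$ is a divisor. With notation as in
\eqref{sigmadef}, we then have $w=b\circ u$ for a proper morphism
$u:W\to\Til V$ with $u^{-1}(E)=Y$. Further, $u_*\one_{W\sm D}=\varphi\circ b$,
since both functions vanish on $E$ and $b$ is an isomorphism over $V\sm X$.
Let $v:Y\to E$ be the restriction of $u$. By Lemma~\ref{nc} and the projection
formula (\cite[Proposition~2.3(c)]{Ful}),
\begin{align*}
\csm(\psi)&=e_*v_*\big(Y\cdot\csm(\one_{W\sm D})\big)\\
&=e_*\big(E\cdot u_*\csm(\one_{W\sm D})\big)
=e_*\big(E\cdot\csm(\varphi\circ b)\big)\quad.\qedhere
\end{align*}
\end{proof}


\section{Independence of the resolution}\label{independence}

\subsection{The value at a point}
Fix $p\in X$. For $N\ge1$, let $X_N\subset V$ be defined by $\cI_X+\fm_p^N$.
This scheme is supported at $p$, so $A_*X_N$ is freely generated by $[p]$.

\begin{prop}\label{local}
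In the situation of \S\ref{setting}, $\psi(p)=\int\sigma_{X_N}(\varphi)$ for
all sufficiently large $N$.
\end{prop}

\begin{proof}
The fiber $F=w^{-1}(p)$ is supported in $D$, so by (H) we may assume that it
is a divisor $\sum n_\ell D_\ell$. Let $m_\ell=\ord_{D_\ell}(Y)$, and take
$N\ge m_\ell$ for all $\ell$. The subscheme $w^{-1}(X_N)=Y\cap NF$ is
monomial, and its order along $D_\ell$ is
\[
\min(m_\ell,Nn_\ell)=
\begin{cases}
m_\ell & \text{if $n_\ell>0$,}\\
0 & \text{if $n_\ell=0$.}
\end{cases}
\]
The set $D_\ell^\circ$ is contained in $F$ in the first case, and disjoint
from $F$ in the second. Hence $\theta_{w^{-1}(X_N)}=\theta_Y\cdot\one_F$, and
the push-forward of this function is $\psi(p)\,\one_p$.
Proposition~\ref{global}, applied with the same $W$, $D$, $w$ and with $X_N$
in place of $X$, now reads
\[
\psi(p)\,[p]=\sigma_{X_N}(\varphi)\quad.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems I and II]
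Let $w:W\to V$ be a resolution, and let $D$ be the support of $w^{-1}(X)$.
Then $\varphi=\one_{V\sm X}$, and $\psi$ is the function \eqref{psidef}. Thus
Proposition~\ref{local} gives Theorem~II. The numbers
$\int\sigma_{X_N}(\one_{V\sm X})$ do not involve $w$, so $\psi_{X,V}(p)$ is
the same for all resolutions. The identity in Theorem~I is
Proposition~\ref{global}. If $X$ is a Cartier divisor, then $b$ is the
identity, and $\sigma_X(\one_{V\sm X})=i^*\csm(\one_{V\sm X})$.
\end{proof}

\subsection{Example: the cusp}
Let $X\subset V=\Abb^2$ be the curve $y^2=x^3$, and let $p$ be the origin. The
minimal embedded resolution has three exceptional curves, for which
\[
(m_\ell)=(2,3,6)\quad,\qquad (n_\ell)=(1,1,2)\quad,\qquad
(\chi(D_\ell^\circ))=(1,1,-1)\quad.
\]
By Proposition~\ref{global},
\[
\int\sigma_{X_N}(\one_{V\sm X})=\min(2,N)+\min(3,N)-\min(6,2N)\quad.
\]
For $N\ge3$ this is $-1$, the Euler characteristic of the Milnor fiber. For
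$N=1$ and $N=2$ it is $0$; so it would not be enough to blow up the reduced
point.


\section{Arbitrary constructible functions, and proper maps}\label{general}

The morphism $w$ in \S\ref{setting} need not be birational. This has the
following consequence.

\begin{theorem}\label{functorial}
Let $X$ be a closed subscheme of a scheme $V$, and let $\varphi$ be a
constructible function on $V$ vanishing on $X$.
\begin{enumerate}
\item For each $p\in X$ the sequence $\int\sigma_{X_N}(\varphi)$ is eventually
constant, and the limits define a constructible function $\psi_X(\varphi)$
on~$X$.
\item $\csm(\psi_X(\varphi))=\sigma_X(\varphi)$ in $A_*X$.
\item If $g:V'\to V$ is proper, and $\varphi'$ is a constructible function on
$V'$ vanishing on $X'=g^{-1}(X)$, then
$g_*\psi_{X'}(\varphi')=\psi_X(g_*\varphi')$.
\end{enumerate}
\end{theorem}

\begin{proof}
All assertions are additive. For (1) and (2) we may therefore take
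$\varphi=\one_S$, where $S\subset V\sm X$ is a nonsingular locally closed
subvariety. Blow up the closure $\overline S$ along $X\cap\overline S$, and
apply resolution of singularities without modifying $S$. This gives a normal
crossing pair $(W,D)$ and a proper morphism $w:W\to V$ mapping $W\sm D$
isomorphically to $S$, such that $w^{-1}(X)$ is a divisor supported in $D$.
Propositions~\ref{local} and~\ref{global} give (1) and (2), with
$\psi_X(\varphi)=w_*\theta_{w^{-1}(X)}$.

For (3), we may likewise assume that $\varphi'=w_*\one_{W\sm D}$ for such a
morphism $w:W\to V'$. By Proposition~\ref{local}, applied to $w$ and to
$g\circ w$, both sides equal $g_*w_*\theta_{w^{-1}(X')}$.
\end{proof}

\begin{remark}
For $X\subset V$ as in Theorem~I we have $\psi_{X,V}=\psi_X(\one_{V\sm X})$.
If $g:V'\to V$ is a proper morphism of varieties which is an isomorphism over
$V\sm X$, then (3) gives $g_*\psi_{X',V'}=\psi_{X,V}$. This is the birational
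invariance stated as Theorem~II in~\cite{Alu}.
\end{remark}


\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk,
{\em Torification and factorization of birational maps},
J. Amer. Math. Soc. {\bf 15} (2002), 531--572.

\bibitem[AC]{AC}
N.~A'Campo, {\em La fonction z\^eta d'une monodromie},
Comment. Math. Helv. {\bf 50} (1975), 233--248.

\bibitem[Alu]{Alu}
P.~Aluffi, {\em Verdier specialization via weak factorization},
Ark. Mat. {\bf 51} (2013), 1--28. Numbering as in arXiv:1009.2483.

\bibitem[Bit]{Bit}
F.~Bittner, {\em On motivic zeta functions and the motivic nearby fiber},
Math. Z. {\bf 249} (2005), 63--83.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser,
{\em Lefschetz numbers of iterates of the monodromy and truncated arcs},
Topology {\bf 41} (2002), 1031--1040.

\bibitem[Ful]{Ful}
W.~Fulton, {\em Intersection theory}, Springer-Verlag, Berlin, 1984.

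\bibitem[GS]{GS}
G.~Gonz\'alez-Sprinberg,
{\em L'obstruction locale d'Euler et le th\'eor\`eme de MacPherson},
Ast\'erisque {\bf 82--83} (1981), 7--32.

\bibitem[GLM]{GLM}
G.~Guibert, F.~Loeser and M.~Merle,
{\em Iterated vanishing cycles, convolution, and a motivic analogue of a
conjecture of Steenbrink}, Duke Math. J. {\bf 132} (2006), 409--457.

\bibitem[Hir]{Hir}
H.~Hironaka, {\em Resolution of singularities of an algebraic variety over a
field of characteristic zero, I, II},
Ann. of Math. (2) {\bf 79} (1964), 109--326.

\bibitem[Ken1]{Ken1}
G.~Kennedy, {\em MacPherson's Chern classes of singular algebraic varieties},
Comm. Algebra {\bf 18} (1990), 2821--2839.

\bibitem[Ken2]{Ken2}
G.~Kennedy, {\em Specialization of MacPherson's Chern classes},
Math. Scand. {\bf 66} (1990), 12--16.

\bibitem[L\^e]{Le}
L\^e D\~ung Tr\'ang, {\em Ensembles analytiques complexes avec lieu singulier
de dimension un (d'apr\`es I.~N.~Iomdine)}, S\'eminaire sur les
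singularit\'es, Publ. Math. Univ. Paris VII {\bf 7} (1980), 87--95.

\bibitem[Mac]{Mac}
R.~MacPherson, {\em Chern classes for singular algebraic varieties},
Ann. of Math. (2) {\bf 100} (1974), 423--432.

\bibitem[Sab]{Sab}
C.~Sabbah, {\em Quelques remarques sur la g\'eom\'etrie des espaces conormaux},
Ast\'erisque {\bf 130} (1985), 161--192.

\bibitem[Sch]{Sch}
J.~Sch\"urmann, {\em Nearby cycles and characteristic classes of singular
spaces}, arXiv:1003.2343.

\bibitem[VPV]{VPV}
L.~Van Proeyen and W.~Veys, {\em The monodromy conjecture for zeta functions
associated to ideals in dimension two},
Ann. Inst. Fourier {\bf 60} (2010), 1347--1362.

\bibitem[Ver]{Ver}
J.-L.~Verdier, {\em Sp\'ecialisation des classes de Chern},
Ast\'erisque {\bf 82--83} (1981), 149--159.

\bibitem[W{\l}o]{Wlo}
J.~W{\l}odarczyk, {\em Simple Hironaka resolution in characteristic zero},
J. Amer. Math. Soc. {\bf 18} (2005), 779--822.

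\end{thebibliography}

\end{document}
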